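\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\SG}{\mathfrak S}
\newcommand{\bfP}{\mathbf P}
\newcommand{\bfF}{\mathbf F}
\newcommand{\bal}{\boldsymbol\alpha}
\newcommand{\rd}{\mathtt{rd}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\set}{\mathrm{set}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\rect}{\mathrm{rect}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}
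\title[Composition factors of 0-Hecke modules]{The composition factors of $H_n(0)$-modules arising from spaces of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be an $H_n(0)$-module whose quasisymmetric characteristic $f$ is symmetric. We ask which projective indecomposable modules map nontrivially to $M$, that is, which irreducible modules occur in $M$. First, we answer this question by a system of Hall-type inequalities whenever $f$ is the character of the Specht module of an arbitrary diagram or the class of an irreducible subvariety of a Grassmannian. Second, we deduce which descent sets occur among the reduced words of any permutation, and we find the fundamental supports of Schur $P$-functions and skew Schur functions. Finally, we determine the nonzero Cartan invariants of the $0$-Hecke algebras of types $A$ and $B$.
\end{abstract}

\maketitle

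\section{Introduction}

The representation theory of the $0$-Hecke algebra $H_n(0)$ goes back to Norton \cite{No}. She indexed its irreducible modules $\bfF_\alpha$ and their projective covers $\bfP_\alpha$ by the compositions $\alpha$ of $n$. She also showed that its Cartan invariants count permutations with a prescribed descent set and inverse descent set. Later, the quasisymmetric characteristic $\ch$ of \cite{DKLT,KT} turned the multiplicity of $\bfF_\alpha$ in a module $M$ into the coefficient of the fundamental quasisymmetric function $F_\alpha$ in $\ch([M])$.

Many $H_n(0)$-modules have since been built from tableaux. Choi, Kim, Nam, and Oh \cite{CKNO} found the projective covers of several of them among Huang's modules $\bfP_{\bal}$, which are attached to generalized ribbon diagrams \cite{Hu}. A projective cover describes the top of a module. Here we ask about all of its layers: \emph{for which $\bal$ is $\Hom(\bfP_{\bal},M)$ nonzero?} The usual formulas express this dimension as a number of tableaux, words, or permutations. They do not tell us when that number vanishes, even if $M$ is projective.

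Let us recall the earlier work, which is concerned with skew Schur functions. McNamara \cite{McN} proved that if every $F_\alpha$ occurring in $s_B$ occurs in $s_A$, then $A$ contains at most as many rectangles of each size as $B$. He conjectured the converse and verified it for shapes with at most $12$ boxes and for some infinite families. Deciding whether $F_\alpha$ occurs in $s_\lambda$ amounts to finding the Schur support of a ribbon, which was studied for special ribbons in \cite{MvW,GHS,AM}. For the monomial basis much more is understood. The support of the multidegree of an irreducible subvariety of a product of projective spaces is cut out by Hall-type inequalities \cite{CCLMZ}, and the monomial supports of skew Schur and skew Schur $P$-functions are treated geometrically in \cite{ND}.

Our first goal is a criterion for the fundamental basis that applies far beyond skew shapes. For a diagram $D$, let $g_{k,l}(D)$ be the largest number of boxes of $D$ that can be covered by $k$ rows and $l$ columns. For a Schur positive function $f$, let $b_{k,l}(f)$ be the largest number of boxes in the first $k$ rows and the first $l$ columns of a partition $\lambda$ such that $s_\lambda$ occurs in $f$. We introduce a class of symmetric functions, called \emph{realizable}, which come from linear spaces of matrices. It contains the characters of the Specht modules of all diagrams and the classes of all irreducible subvarieties of Grassmannians (Proposition~\ref{prop:real}). If $\ch([M])=f$ is realizable, we prove that
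\begin{equation}\label{eq:intro}
\Hom(\bfP_{\bal},M)\ne0
\iff
g_{k,l}(\rd(\bal))\le b_{k,l}(f)\ \text{ for all } k,l\ge0,
\end{equation}
where $\rd(\bal)$ is the generalized ribbon diagram of $\bal$. The result actually holds with $\rd(\bal)$ replaced by any forest (Theorem~\ref{thm:main}). It characterizes the descent sets of the reduced words of a permutation (Corollary~\ref{cor:red}) and the fundamental support of a Schur $P$-function (Corollary~\ref{cor:P}). It also decides when the fundamental support of a realizable function contains that of another Schur positive function (Corollary~\ref{cor:compare}). The case of two skew shapes is the statement conjectured by McNamara.

Our second goal is to locate the zeros of the Cartan matrix. In type $A$ this is a special case of \eqref{eq:intro}. The method extends to type $B$, where it determines which pairs of sets are the descent sets of a signed permutation and of its inverse (Theorem~\ref{thm:B}).

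The proofs use no tableau algorithms. Skew Howe duality converts the question into one about the linear independence of generic tensors $u_i\otimes v_j$ indexed by the boxes of a diagram. We solve that problem for forests in Theorem~\ref{thm:forest}, a bilinear relative of Rado's theorem on independent transversals \cite{Ra}. The passage from intersection numbers to tangent spaces is the standard one based on Kleiman's theorem, as used for instance by Belkale \cite{Be}. Specht modules of forests were studied by Liu \cite{Liu}.

Section~\ref{sec:prelim} fixes the notation and describes the numbers $b_{k,l}$. Section~\ref{sec:forest} contains the independence theorem. In Section~\ref{sec:main} we prove \eqref{eq:intro} and draw its consequences, and Section~\ref{sec:cartan} deals with Cartan invariants.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n$ is a positive integer, $[n]=\{1,\ldots,n\}$, and all vector spaces and modules are finite dimensional over $\C$. We follow \cite{Mac} for symmetric functions.

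\subsection{Compositions and diagrams}
For a composition $\alpha$ of $n$, let $\set(\alpha)\subseteq[n-1]$ be its set of proper partial sums. Let $\alpha^{\mathrm c}$ be the composition with the complementary set, and let $\lambda(\alpha)$ be the partition with the same parts as $\alpha$. We write $\lambda'$ for the conjugate of $\lambda$ and $\trianglelefteq$ for the dominance order.

A \emph{diagram} is a finite set $D$ of boxes $(i,j)$ in matrix coordinates. Its nonempty rows and columns are called its \emph{lines}. We view $D$ as a bipartite graph whose vertices are the lines, the box $(i,j)$ being an edge between row $i$ and column $j$. We call $D$ a \emph{forest} if this graph has no cycle. For $k,l\ge0$, let $g_{k,l}(D)$ be the largest number of boxes in a union of at most $k$ rows and at most $l$ columns of $D$.

The \emph{ribbon diagram} $\rd(\alpha)$ has boxes numbered $1,\ldots,n$. Box $i+1$ is directly above box $i$ if $i\in\set(\alpha)$, and directly to its right otherwise. Its row lengths are the parts of $\alpha$, its column lengths are the parts of $\alpha^{\mathrm c}$, and its graph is a tree. For a generalized composition $\bal=\alpha^{(1)}\oplus\cdots\oplus\alpha^{(m)}$, the diagram $\rd(\bal)$ is the skew shape with connected components $\rd(\alpha^{(1)}),\ldots,\rd(\alpha^{(m)})$. It is a forest.

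\subsection{The $0$-Hecke algebra and its projective modules}
The algebra $H_n(0)$ has idempotent generators $\pi_1,\ldots,\pi_{n-1}$ subject to the braid relations. On the one-dimensional module $\bfF_\alpha$, the generator $\pi_i$ acts by $0$ if $i\in\set(\alpha)$ and by $1$ otherwise. The characteristic of a module $M$ is
\[
\ch([M])=\sum_\alpha [M:\bfF_\alpha]\,F_\alpha,
\qquad\text{where } [M:\bfF_\alpha]=\dim\Hom(\bfP_\alpha,M).
\]
The module $\bfP_{\bal}$ is a direct sum of modules $\bfP_\beta$, and its characteristic is the skew Schur function $s_{\rd(\bal)}$ \cite{KT,Hu}. By Gessel \cite{Ge}, the coefficient of $F_\beta$ in a symmetric function $f$ is the Hall inner product $\langle f,s_{\rd(\beta)}\rangle$. Hence, if $f=\ch([M])$ is symmetric, then
\begin{equation}\label{eq:hom}
\dim\Hom(\bfP_{\bal},M)=\langle f,s_{\rd(\bal)}\rangle .
\end{equation}
Every Schur positive function is the characteristic of a module. For example, $s_\lambda$ is the characteristic of the tableau module $X_\lambda$ considered in \cite{CKNO}.

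\subsection{Specht modules of diagrams}\label{subsec:specht}
Number the boxes of a diagram $D$ by $1,\ldots,n$. Let $R_D$ and $C_D$ be the subgroups of $\SG_n$ preserving all rows and all columns, respectively, and let $\varepsilon$ be the sign character. Put
\begin{equation}\label{eq:ab}
\mathsf a_D=\sum_{w\in R_D}w,\qquad \mathsf b_D=\sum_{w\in C_D}\varepsilon(w)w .
\end{equation}
The \emph{Specht module} of $D$ is the left ideal $S^D$ generated by $\mathsf b_D\mathsf a_D$, and $s_D$ denotes its Frobenius characteristic. We use two known cases.
\begin{itemize}
\item If $D$ is a skew shape, then $s_D$ is the skew Schur function \cite{JP}.
\item For a permutation $w$ of length $n$, consider the Stanley symmetric function $\sum_{\mathbf i}F_{\alpha(\mathbf i)}$, where $\mathbf i$ runs over the reduced words of $w$ and $\alpha(\mathbf i)$ is the descent composition of $\mathbf i$. It equals $s_D$, where $D$ is the inversion diagram of $w$ or its transpose, depending on conventions \cite{Kr,RS}.
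\end{itemize}

\subsection{Hook numbers}
Let $f\ne0$ be Schur positive of degree $n$, and let $\supp(f)$ be the set of partitions $\lambda$ such that $s_\lambda$ occurs in $f$. The \emph{hook numbers} of $f$ are
\[
b_{k,l}(f)=\max_{\lambda\in\supp(f)}\#\{(i,j)\in\lambda\mid i\le k\text{ or }j\le l\}\qquad(k,l\ge0).
\]
They increase weakly with $k$ and $l$. The next lemma shows that they can be found without knowing the Schur expansion. We write $p^\perp$ for the adjoint of multiplication by $p$, and $\rect_{k,l}(A)$ for the number of $k\times l$ rectangles contained in a skew shape $A$.

\begin{lemma}\label{lem:hook}
\begin{enumerate}
\item[(a)] The number $b_{k,l}(f)$ is the largest $m$ with the following property. For some $F_\alpha$ occurring in $f$, the set $[m]$ can be cut into $k+l$ consecutive, possibly empty, intervals such that each of the first $k$ lies in a row of $\rd(\alpha)$ and each of the last $l$ lies in a column.
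\item[(b)] It is also the largest degree of a product
\[
p=h_{m_1}\cdots h_{m_k}e_{m_{k+1}}\cdots e_{m_{k+l}}\qquad(m_i\ge0)
\]
such that $p^\perp f\ne0$.
\item[(c)] For a skew shape $A$ with $n$ boxes, $b_{k,l}(s_A)=n-\rect_{k+1,l+1}(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b'(f)$ and $b''(f)$ be the numbers described in (a) and (b). We first compute them for $f=s_A$. Recall that $s_A$ is the sum of the $F_\alpha$ over the descent compositions $\alpha$ of the standard tableaux of shape $A$. By this and the Pieri rule, both $b'(s_A)$ and $b''(s_A)$ equal the largest number of boxes that can be removed from the northwest side of $A$ by $k$ horizontal strips followed by $l$ vertical strips.

Put $A^{k,l}=\{(i,j)\in A\mid(i-k,j-l)\in A\}$. This is the set of southeast corners of the $(k+1)\times(l+1)$ rectangles in $A$. The horizontal strips remove at most the top $k$ boxes of each column, so they leave all of $A^{k,0}$. The vertical strips remove at most the first $l$ remaining boxes of each row, so they leave all of $A^{k,l}$. Taking every strip as large as possible leaves exactly $A^{k,l}$. Thus
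\begin{equation}\label{eq:strips}
b'(s_A)=b''(s_A)=n-\rect_{k+1,l+1}(A).
\end{equation}
For $A=\lambda$ the right side is $b_{k,l}(s_\lambda)$. By positivity, each of $b'(f)$, $b''(f)$, $b_{k,l}(f)$ is the maximum of its values on the $s_\lambda$ with $\lambda\in\supp(f)$. This proves (a) and (b), and then (c) follows from \eqref{eq:strips}.
\end{proof}

\section{Independent vectors on the edges of a forest}\label{sec:forest}

Let $\beta:U\times V\to L$ be a bilinear map. Let $\Gamma$ be a finite forest whose vertices are divided into \emph{rows} and \emph{columns}, every edge joining a row to a column. Choose a root in each component of $\Gamma$.

To each row $x$ we attach the space $E_x=U$, and to each column $x$ the space $E_x=V$, with one exception: if $x$ is a root, then $E_x$ may be any nonempty affine subspace of that space. An \emph{assignment} is a point $z=(z_x)$ of the irreducible variety $\prod_xE_x$.

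For an edge $e$ joining row $i$ to column $j$, put $\beta_e(z)=\beta(z_i,z_j)$. For a vertex $x$ and a set $T$ of vertices, put
\[
\Sigma_x(z)=\begin{cases}\beta(z_x,V)&\text{if $x$ is a row},\\ \beta(U,z_x)&\text{if $x$ is a column},\end{cases}
\qquad
\Sigma_T(z)=\sum_{x\in T}\Sigma_x(z).
\]
Let $\rk(T)$ be the maximum of $\dim\Sigma_T(z)$ over all assignments, and let $\cov(T)$ be the number of edges having an endpoint in $T$.

\begin{theorem}\label{thm:forest}
There is an assignment $z$ for which the vectors $\beta_e(z)$, indexed by the edges of $\Gamma$, are linearly independent if and only if
\begin{equation}\label{eq:hall}
\cov(T)\le\rk(T)\quad\text{for every set $T$ of vertices.}
\end{equation}
\end{theorem}

\begin{proof}
If $e$ has an endpoint in $T$, then $\beta_e(z)\in\Sigma_T(z)$. So \eqref{eq:hall} is necessary.

For the converse we use induction on the number of edges, the case of no edges being trivial. Let $e$ be an edge joining a root $x$ to a vertex $y$. Call a set $T$ \emph{tight} if $x,y\notin T$ and $\cov(T)=\rk(T)$. We claim that some assignment $z$ satisfies both of the following:
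\begin{enumerate}
\item[(i)] $\dim\Sigma_T(z)=\rk(T)$ for every $T$;
\item[(ii)] $\dim(\Sigma_T(z)+\C\beta_e(z))>\rk(T)$ for every tight $T$.
\end{enumerate}
These are finitely many Zariski open conditions on an irreducible variety, so it is enough to satisfy each one separately. For those in (i) this is clear, so choose $z$ satisfying (i). If $T$ is tight, then $e$ has no endpoint in $T$, and therefore
\[
\rk(T\cup\{x\})\ge\cov(T\cup\{x\})>\cov(T)=\rk(T).
\]
Thus $\Sigma_x(z)\not\subseteq\Sigma_T(z)$. Now vary the coordinate $z_y$ alone. This changes neither $\Sigma_x(z)$ nor $\Sigma_T(z)$. Since $y$ is not a root, $\beta_e(z)$ runs through all of $\Sigma_x(z)$, so we can arrange that $\beta_e(z)\notin\Sigma_T(z)$. The claim follows.

Fix such a $z$. The empty set is tight, so $\beta_e(z)\ne0$. Delete $e$ from $\Gamma$, and make $y$ the root of its new component. Replace $E_x$ by $\{z_x\}$, $E_y$ by $\{z_y\}$, and $L$ by $L/\C\beta_e(z)$. Let $\cov'$ and $\rk'$ refer to these new data. Since $z$ is still an assignment,
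\[
\rk'(T)\ge\dim(\Sigma_T(z)+\C\beta_e(z))-1\ge\rk(T)-1
\]
for every $T$. We have three cases.

\emph{Case 1: $T$ contains $x$ or $y$.} Then $\cov'(T)=\cov(T)-1\le\rk(T)-1\le\rk'(T)$.

\emph{Case 2: $x,y\notin T$ and $T$ is not tight.} Then $\cov'(T)=\cov(T)\le\rk(T)-1\le\rk'(T)$.

\emph{Case 3: $T$ is tight.} Then $\cov'(T)=\rk(T)\le\rk'(T)$ by (ii).

So the new data satisfy \eqref{eq:hall}. By induction there is an assignment, agreeing with $z$ at $x$ and $y$, whose vectors on the remaining edges are independent modulo $\beta_e(z)$. This assignment has the required property.
\end{proof}

\section{The composition factors of modules with a realizable characteristic}\label{sec:main}

\subsection{The support of a space of matrices}\label{subsec:support}
In this subsection we treat types $A$ and $B$ together. Type $B$ is needed only in Section~\ref{sec:cartan}.

In type $A$, let $W=\SG_n$. In type $B$, let $W$ be the group of signed permutations. It is generated by the simple transpositions $s_1,\ldots,s_{n-1}$ and the sign change $s_0$ of the first letter. In both types, $\varepsilon$ is the character of $W$ sending every generator to $-1$, and $\eta$ is the sign of the underlying permutation. For an irreducible character $\chi$ of $W$, let $\mathsf z_\chi\in\C W$ be its central idempotent.

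Let $U=U_+\oplus U_-$ and $V=V_+\oplus V_-$, where $U_-=V_-=0$ in type $A$. Put
\begin{gather*}
G=\GL(U_+)\times\GL(U_-)\times\GL(V_+)\times\GL(V_-),\\
Y=(U_+\otimes V_+)\oplus(U_-\otimes V_-),\qquad
u\circ v=u_+\otimes v_++u_-\otimes v_-\in Y.
\end{gather*}
The group $W$ acts on $U^{\otimes n}$ by permuting the factors, with $s_0$ acting on the first factor by $\pm1$ on $U_\pm$. It acts on $V^{\otimes n}$ in the same way. We identify $\bigwedge^nY$ with the $\eta$-isotypic part of $U^{\otimes n}\otimes V^{\otimes n}$ by
\begin{equation}\label{eq:wedge}
(u_1\circ v_1)\wedge\cdots\wedge(u_n\circ v_n)\longmapsto\sum_{w\in W}\eta(w)\,w\mathbf u\otimes w\mathbf v,
\end{equation}
where $\mathbf u=u_1\otimes\cdots\otimes u_n$ and $\mathbf v=v_1\otimes\cdots\otimes v_n$. The operators $\mathsf z_\chi\otimes1$ give a decomposition
\[
\textstyle\bigwedge^nY=\bigoplus_\chi Y_\chi .
\]
By Schur--Weyl duality and skew Howe duality \cite{Ho}, \emph{the nonzero $Y_\chi$ are irreducible and pairwise nonisomorphic $G$-modules}. Explicitly, in type $A$ the characters are indexed by partitions and $Y_\lambda\cong\mathbb S_\lambda U\otimes\mathbb S_{\lambda'}V$, where $\mathbb S_\lambda$ is the Schur functor. In type $B$ they are indexed by pairs of partitions and
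\[
Y_{(\lambda,\mu)}\cong\mathbb S_\lambda U_+\otimes\mathbb S_{\lambda'}V_+\otimes\mathbb S_\mu U_-\otimes\mathbb S_{\mu'}V_-.
\]
The same construction for $U^*$ and $V^*$ gives the dual decomposition of $\bigwedge^nY^*$.

\begin{definition}
Let $N$ be an $n$-dimensional subspace of $Y$ or of $Y^*$. Its \emph{support} $\supp(N)$ is the set of $\chi$ such that the line $\bigwedge^nN$ has a nonzero $\chi$-component.
\end{definition}

The support does not change if the ambient spaces are enlarged, because the embeddings commute with the $\mathsf z_\chi$.

\begin{lemma}\label{lem:pair}
Let $N\subseteq Y^*$ and $N'\subseteq Y$ have dimension $n$. The pairing between $N$ and $gN'$ is perfect for some $g\in G$ if and only if $\supp(N)\cap\supp(N')\ne\emptyset$.
\end{lemma}

\begin{proof}
The pairing is perfect exactly when $\bigwedge^nN$ does not vanish on $g\bigwedge^nN'$. As $\bigwedge^nY$ is multiplicity free, the translates of $\bigwedge^nN'$ span the sum of the $Y_\chi$ with $\chi\in\supp(N')$. The assertion follows.
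\end{proof}

Let $D$ be a diagram with $n$ boxes. In type $B$ we assume that exactly one line of $D$ is marked as \emph{special}, and we call the other lines \emph{ordinary}. In that type we enlarge $R_D$ by the sign changes of the boxes of the special line if it is a row, and we enlarge $C_D$ by them if it is a column. In both types we define $\mathsf a_D$, $\mathsf b_D$ by \eqref{eq:ab} and put $S^D=\C W\mathsf b_D\mathsf a_D$.

An \emph{assignment for $D$} consists of a vector $u_i\in U$ for each row and a vector $v_j\in V$ for each column. We require $u_i\in U_+$ for a special row and $v_j\in V_-$ for a special column. An assignment is \emph{free} if those of its components $(u_i)_\pm$, $(v_j)_\pm$ that are not forced to vanish are linearly independent. If free assignments exist, they form a single $G$-orbit, which is dense in the space of all assignments.

\begin{lemma}\label{lem:diagram}
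Given a free assignment, let $N_D\subseteq Y$ be the span of the vectors $u_i\circ v_j$ with $(i,j)\in D$. Then $\dim N_D=n$, and $\supp(N_D)$ is the set of irreducible constituents of $S^D$.
\end{lemma}

\begin{proof}
Write $\mathsf a=\mathsf a_D$ and $\mathsf b=\mathsf b_D$. Let $\mathbf u$ and $\mathbf v$ be the tensor products, over the boxes of $D$, of the vectors of their rows and of their columns.

The group $R_D$ fixes $\mathbf u$. By freeness, the tensors $w\mathbf u$ for distinct cosets $wR_D$ are linearly independent. So $w\mathbf u\mapsto w\mathsf a$ defines an isomorphism of $W$-modules $\C W\mathbf u\to\C W\mathsf a$. Likewise $c\mathbf v=\eta(c)\varepsilon(c)\mathbf v$ for $c\in C_D$, and the tensors $w\mathbf v$ for distinct cosets $wC_D$ are independent. So $\eta(w)w\mathbf v\mapsto w\mathsf b$ defines a linear isomorphism $\C W\mathbf v\to\C W\mathsf b$. These maps carry the $\chi$-component of the element \eqref{eq:wedge} to
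\[
\sum_{w\in W}\mathsf z_\chi w\mathsf a\otimes w\mathsf b\in\C W\otimes\C W.
\]

Let $(\ ,\ )$ be the bilinear form on $\C W$ for which $W$ is an orthonormal basis. Identify $p\otimes q$ with the operator $t\mapsto(q,t)p$. Since $\mathsf b$ is invariant under $w\mapsto w^{-1}$, we have $(w\mathsf b,t)=(w,t\mathsf b)$. Hence the displayed element is the operator $t\mapsto\mathsf z_\chi t\mathsf b\mathsf a$. It is nonzero exactly when $\chi$ occurs in $S^D$. Finally, $\mathsf b\mathsf a\ne0$ because $R_D\cap C_D=\{1\}$. So the element \eqref{eq:wedge} is nonzero and $\dim N_D=n$.
\end{proof}

For an $n$-dimensional subspace $N\subseteq Y^*$, let $\beta_N:U\times V\to N^*$ be the bilinear map sending $(u,v)$ to the restriction of $u\circ v$ to $N$.

\begin{proposition}\label{prop:reduce}
Assume that $D$ has a free assignment. Then $\supp(N)$ contains a constituent of $S^D$ if and only if there is an assignment for $D$ such that the vectors $\beta_N(u_i,v_j)$, $(i,j)\in D$, are linearly independent.
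\end{proposition}

\begin{proof}
Independence is an open condition, so it holds for some assignment if and only if it holds for a free one. The latter says that some translate of $N_D$ pairs perfectly with $N$. Now apply Lemmas~\ref{lem:pair} and~\ref{lem:diagram}.
\end{proof}

\subsection{Realizable symmetric functions}
For the rest of Section~\ref{sec:main} we are in type $A$. Thus $Y=U\otimes V$ is a space of matrices, and supports are sets of partitions.

\begin{definition}
A Schur positive function $f$ of degree $n$ is \emph{realizable} if $\supp(f)=\supp(N)$ for some $n$-dimensional subspace $N$ of a tensor product of two vector spaces.
\end{definition}

Let $\sigma_\lambda$ denote the Schubert class of codimension $|\lambda|$ in a Grassmannian.

\begin{proposition}\label{prop:real}
The following functions are realizable:
\begin{enumerate}
\item[(a)] $s_D$, for every diagram $D$ with $n$ boxes;
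\item[(b)] $\sum_\lambda c_\lambda s_\lambda$, where $\sum_\lambda c_\lambda\sigma_\lambda$ is the class of an irreducible subvariety $Z$ of codimension $n$ in a complex Grassmannian;
\item[(c)] $\sum_\lambda c_\lambda s_\lambda$, where $c_\lambda=\int_Z\sigma_\lambda$ and $Z$ is an irreducible subvariety of dimension $n$ in a complex Grassmannian.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) is Lemma~\ref{lem:diagram}.

Consider (b). Let $Z^\circ$ be the smooth locus of $Z$. The tangent space of the Grassmannian at a point $z$ is $\mathcal S_z^*\otimes\mathcal Q_z$, where $\mathcal S$ and $\mathcal Q$ are the tautological bundles. For $z\in Z^\circ$, let $N_z$ be the conormal space of $Z$, an $n$-dimensional subspace of the dual of this tensor product.

Let $\Omega_\lambda$ be the Schubert cell of dimension $n$ whose closure is dual to $\sigma_\lambda$. By Kleiman's theorem \cite{Kl}, a general translate of $\Omega_\lambda$ meets $Z^\circ$ transversally in exactly $c_\lambda$ points. A transverse intersection point of an arbitrary translate with $Z^\circ$ persists when the translate is moved slightly. Therefore $c_\lambda>0$ if and only if some translate of $\Omega_\lambda$ meets $Z^\circ$ transversally at some point.

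The cell $\Omega_\lambda$ is an orbit of a Borel subgroup. At its torus fixed point, its tangent space is the space $N_\lambda$ of Lemma~\ref{lem:diagram} for the Young diagram of $\lambda$, and $\supp(N_\lambda)=\{\lambda\}$. Moreover, the stabilizer of $z$ maps onto $\GL(\mathcal S_z)\times\GL(\mathcal Q_z)$. So the tangent spaces at $z$ of the translates of $\Omega_\lambda$ through $z$ form the full orbit of $N_\lambda$ under this group. Transversality at $z$ means that such a space pairs perfectly with $N_z$. By Lemma~\ref{lem:pair},
\[
c_\lambda>0\iff\lambda\in\supp(N_z)\text{ for some }z\in Z^\circ .
\]
For fixed $\lambda$, the condition $\lambda\in\supp(N_z)$ is open in $z$. Since $Z^\circ$ is irreducible, a general $z$ satisfies $\supp(N_z)=\{\lambda\mid c_\lambda>0\}$.

For (c), let $N_z$ be the tangent space of $Z$, and let $\Omega_\lambda$ be the cell whose closure has class $\sigma_\lambda$. The conormal space of this cell at its fixed point is $N_\lambda$, and the same argument applies.
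\end{proof}

In particular, (b) covers the classes of positroid varieties, which are the images of affine Stanley symmetric functions \cite{KLS}.

\subsection{The criterion}
We can now state the main result.

\begin{theorem}\label{thm:main}
Let $f$ be a realizable symmetric function of degree $n$, and let $D$ be a forest with $n$ boxes. Then
\[
\langle f,s_D\rangle>0\iff g_{k,l}(D)\le b_{k,l}(f)\ \text{ for all }k,l\ge0 .
\]
Consequently, \eqref{eq:intro} holds for every $H_n(0)$-module $M$ with $\ch([M])=f$. In particular, $\bfF_\alpha$ is a composition factor of $M$ if and only if $g_{k,l}(\rd(\alpha))\le b_{k,l}(f)$ for all $k,l\ge0$.
\end{theorem}

One more lemma is needed. It identifies the hook numbers with generic ranks.

\begin{lemma}\label{lem:rank}
Let $N\subseteq U^*\otimes V^*$ have dimension $n$ and satisfy $\supp(N)=\supp(f)$. For $k\le\dim U$ and $l\le\dim V$, the maximum of
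\[
\dim\Bigl(\sum_{i=1}^k\beta_N(u_i,V)+\sum_{j=1}^l\beta_N(U,v_j)\Bigr)
\]
over all $u_1,\ldots,u_k\in U$ and $v_1,\ldots,v_l\in V$ is $b_{k,l}(f)$.
\end{lemma}

\begin{proof}
Fix bases $(\mathbf e_i)$ of $U$ and $(\mathbf f_j)$ of $V$. Let $K\subseteq Y$ be spanned by the $\mathbf e_i\otimes\mathbf f_j$ with $i\le k$ or $j\le l$. The maximum is attained at linearly independent vectors, so it is the largest dimension of the image of a translate $gK$ in $N^*$.

For $0\le m\le n$, let $\Phi_m\subseteq\bigwedge^nY$ be spanned by the products $y_1\wedge\cdots\wedge y_n$ with $y_1,\ldots,y_m\in K$. The map $Y\to N^*$ is surjective. Hence the image of $gK$ has dimension at least $m$ if and only if $\bigwedge^nN$ does not vanish on $g\Phi_m$. It is therefore enough to show that the translates of $\Phi_m$ span the sum of the $Y_\lambda$ with $b_{k,l}(s_\lambda)\ge m$.

They span the sum of those $Y_\lambda$ onto which $\Phi_m$ has a nonzero projection. Let $Y_\lambda\ne0$, and put $\omega_\lambda=\bigwedge_{(i,j)\in\lambda}\mathbf e_i\otimes\mathbf f_j$. This vector spans the whole $(\lambda,\lambda')$-weight space of $\bigwedge^nY$, because $\lambda$ is the only diagram with row lengths $\lambda$ and column lengths $\lambda'$. It is thus the highest weight vector of $Y_\lambda$.

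The space $\Phi_m$ is stable under the upper triangular Borel subgroup of $G$. If its projection to $Y_\lambda$ is nonzero, then that projection is Borel stable and contains $\omega_\lambda$. Then $\Phi_m$ has a nonzero vector of weight $(\lambda,\lambda')$, so $\omega_\lambda\in\Phi_m$. Conversely, if $\omega_\lambda\in\Phi_m$, the projection is nonzero. Finally, $\omega_\lambda\in\Phi_m$ if and only if at least $m$ of its factors lie in $K$, that is, $b_{k,l}(s_\lambda)\ge m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $N\subseteq U^*\otimes V^*$ of dimension $n$ with $\supp(N)=\supp(f)$. After enlarging the spaces we may assume that $\dim U,\dim V\ge n$. By Proposition~\ref{prop:reduce}, $\langle f,s_D\rangle>0$ if and only if the vectors $\beta_N(u_i,v_j)$, $(i,j)\in D$, are independent for some assignment.

Apply Theorem~\ref{thm:forest} to $\beta_N$ and the graph of $D$, with arbitrary roots and no restriction on their vectors. If $T$ consists of $k$ rows and $l$ columns, then $\rk(T)=b_{k,l}(f)$ by Lemma~\ref{lem:rank}. Since $b_{k,l}(f)$ is weakly increasing in $k$ and $l$, condition \eqref{eq:hall} says exactly that $g_{k,l}(D)\le b_{k,l}(f)$ for all $k,l$. The statements about modules follow from \eqref{eq:hom}.
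\end{proof}

\begin{example}
Let $f=s_{(3,3)}$ and $\alpha=(1,2,3)$. The rows of $\rd(\alpha)$ are $\{1\},\{2,3\},\{4,5,6\}$, and its columns are $\{1,2\},\{3,4\},\{5\},\{6\}$. All inequalities with $k=0$ or $l=0$ hold. However, the row $\{4,5,6\}$ and the column $\{1,2\}$ cover five boxes, while $b_{1,1}(f)=4$. So $\bfF_\alpha$ is not a composition factor of $X_{(3,3)}$.
\end{example}

\begin{remark}
Neither hypothesis of the theorem can be dropped. The function $s_{(4)}+s_{(1^4)}$ satisfies all the inequalities for $D=\rd((2,2))$, but it does not contain $F_{(2,2)}$. The skew Schur function $s_{(3,1)}+s_{(2,1,1)}$ satisfies all the inequalities for the $2\times2$ square, which is not a forest, but it does not contain $s_{(2,2)}$.
\end{remark}

\begin{remark}
Let $E$ be any diagram. By Lemma~\ref{lem:rank}, $b_{k,l}(s_E)$ is the rank of $E$ in a bipartite rigidity matroid in the sense of \cite{KNN}. It is the rank of one explicit matrix with generic parameters. Thus the criterion for $s_E$ does not require the decomposition of $S^E$.
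\end{remark}

\subsection{Consequences}
We begin with reduced words.

\begin{corollary}\label{cor:red}
Let $w$ be a permutation of length $n$ and $\alpha$ a composition of $n$. The following are equivalent.
\begin{enumerate}
\item[(a)] Some reduced word of $w$ has descent set $\set(\alpha)$.
\item[(b)] For all $k,l\ge0$, some reduced word of $w$ begins with $k$ increasing factors followed by $l$ decreasing factors, possibly empty, whose total length is at least $g_{k,l}(\rd(\alpha))$.
\end{enumerate}
\end{corollary}

\begin{proof}
The Stanley symmetric function of $w$ is realizable by Subsection~\ref{subsec:specht} and Proposition~\ref{prop:real}(a). Combine Theorem~\ref{thm:main} with Lemma~\ref{lem:hook}(a).
\end{proof}

\begin{corollary}\label{cor:P}
Let $\lambda$ be a strict partition of $n$. Then $F_\alpha$ occurs in the Schur $P$-function $P_\lambda$ if and only if, for every $m$, any $m$ lines of $\rd(\alpha)$ cover at most $\lambda_1+\cdots+\lambda_m$ boxes.
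\end{corollary}

\begin{proof}
Embed the Lagrangian Grassmannian $LG(n,2n)$ in the Grassmannian $Gr(n,2n)$. By Pragacz \cite{Pr}, its Schubert classes are represented by the Schur $Q$-functions $Q_\nu$, with $Q_\nu$ representing zero if $\nu_1>n$. The restriction of $\sigma_\mu$ is represented by the image of $s_\mu$ under the ring homomorphism $h_r\mapsto Q_{(r)}$. The coefficient of $Q_\lambda$ in this image is $\langle P_\lambda,s_\mu\rangle$ \cite[III.8]{Mac}. So if $Z$ is the $n$-dimensional Lagrangian Schubert variety dual to $Q_\lambda$, then $\int_Z\sigma_\mu=\langle P_\lambda,s_\mu\rangle$. Thus $P_\lambda$ is realizable by Proposition~\ref{prop:real}(c).

The function $P_\lambda$ is a polynomial in the odd power sums, and $h_r-e_r$ lies in the ideal generated by the even power sums. So in Lemma~\ref{lem:hook}(b) we may replace every $e_r$ by $h_r$, which gives $b_{k,l}(P_\lambda)=b_{k+l,0}(P_\lambda)$. Since $\lambda$ is the largest element of $\supp(P_\lambda)$ in the dominance order, this number is $\lambda_1+\cdots+\lambda_{k+l}$. Now apply Theorem~\ref{thm:main}.
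\end{proof}

Taking $f=s_\lambda$ and an arbitrary forest gives the following.

\begin{corollary}\label{cor:specht}
Let $D$ be a forest with $n$ boxes and $\lambda$ a partition of $n$. Then $S^\lambda$ occurs in $S^D$ if and only if, for all $k,l\ge0$, the first $k$ rows and first $l$ columns of $\lambda$ together contain at least $g_{k,l}(D)$ boxes.
\end{corollary}

Lastly, we compare two modules.

\begin{corollary}\label{cor:compare}
Let $M$ and $M'$ be nonzero $H_n(0)$-modules such that $f=\ch([M])$ is realizable and $f'=\ch([M'])$ is Schur positive. Every composition factor of $M'$ is a composition factor of $M$ if and only if $b_{k,l}(f')\le b_{k,l}(f)$ for all $k,l\ge0$.
\end{corollary}

\begin{proof}
The ``only if'' part follows from Lemma~\ref{lem:hook}(a). For the converse, suppose that $F_\alpha$ occurs in $f'$. Then it occurs in $s_\lambda$ for some $\lambda\in\supp(f')$. Theorem~\ref{thm:main} for $s_\lambda$ gives
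\[
g_{k,l}(\rd(\alpha))\le b_{k,l}(s_\lambda)\le b_{k,l}(f')\le b_{k,l}(f).
\]
By the same theorem for $f$, the function $F_\alpha$ occurs in $f$.
\end{proof}

For $f=s_A$ and $f'=s_B$, Lemma~\ref{lem:hook}(c) turns the inequalities into $\rect_{k,l}(A)\le\rect_{k,l}(B)$ for all $k,l\ge1$. This is the equivalence conjectured in \cite[Section 5]{McN}.

\section{The nonzero Cartan invariants in types $A$ and $B$}\label{sec:cartan}

Let $(W,S)$ be a finite Coxeter system. By \cite{No}, the irreducible and the projective indecomposable modules of its $0$-Hecke algebra are indexed by the subsets of $S$. The Cartan invariants are
\[
c_{I,J}=\#\{w\in W\mid\Des(w)=I,\ \Des(w^{-1})=J\}\qquad(I,J\subseteq S).
\]

\subsection{Type $A$}
Here only two dominance conditions remain.

\begin{corollary}\label{cor:A}
For compositions $\alpha$ and $\beta$ of $n$, we have $\Hom(\bfP_\alpha,\bfP_\beta)\ne0$ if and only if
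\[
\lambda(\alpha)\trianglelefteq\lambda(\beta^{\mathrm c})'
\quad\text{and}\quad
\lambda(\alpha^{\mathrm c})\trianglelefteq\lambda(\beta)'.
\]
\end{corollary}

\begin{proof}
Let $f=s_{\rd(\beta)}$. A ribbon contains no $2\times2$ square, so $b_{k,l}(f)=n$ for $k,l\ge1$ by Lemma~\ref{lem:hook}(c). The same lemma gives $b_{k,0}(f)=\sum_j\min(\beta^{\mathrm c}_j,k)$ and $b_{0,l}(f)=\sum_i\min(\beta_i,l)$. These are the partial sums of $\lambda(\beta^{\mathrm c})'$ and of $\lambda(\beta)'$. Apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{Type $B$}
Let $W$ be the group of signed permutations and $S=\{s_0,\ldots,s_{n-1}\}$. For $I\subseteq S$, let $D_I$ be the ribbon in which, for $1\le i<n$, the boxes $i$ and $i+1$ share a column if $s_i\in I$ and share a row otherwise. Its special line is the column of box $1$ if $s_0\in I$, and the row of box $1$ otherwise. Then $C_{D_I}$ and $R_{D_I}$ are the parabolic subgroups $W_I$ and $W_{S\setminus I}$.

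Let $r_0(I)$ be the length of the special row of $D_I$, or $0$ if there is none. Let $r_1(I)\ge r_2(I)\ge\cdots$ be the lengths of the ordinary rows, followed by zeros. Define $c_0(I)$ and $c_1(I)\ge c_2(I)\ge\cdots$ in the same way from the columns.

\begin{theorem}\label{thm:B}
In type $B$, we have $c_{I,J}>0$ if and only if the inequalities
\begin{align}
\delta\,r_0(J)+\sum_{i=1}^kr_i(J)&\le\min(c_0(I),k)+\sum_{j\ge1}\min(c_j(I),2k+\delta),\label{eq:B1}\\
\delta\,c_0(J)+\sum_{i=1}^kc_i(J)&\le\min(r_0(I),k)+\sum_{j\ge1}\min(r_j(I),2k+\delta)\label{eq:B2}
\end{align}
hold for all $k\ge0$ and $\delta\in\{0,1\}$.
\end{theorem}

\begin{proof}
By Solomon's theorem \cite{So}, the module $S^{D_I}$ has character
\[
\psi_I=\sum_{K\subseteq I}(-1)^{|I\setminus K|}\,\mathrm{Ind}_{W_{S\setminus K}}^W1 .
\]
The inner product of the induced characters for $K$ and $K'$ is the number of double cosets. This equals the number of $w$ with $\Des(w)\subseteq K$ and $\Des(w^{-1})\subseteq K'$. By inclusion--exclusion, $c_{I,J}=\langle\psi_I,\psi_J\rangle$.

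Take $U_\pm$ and $V_\pm$ of dimension $n$. Choose a free assignment for $D_I$ in the dual spaces, with $\xi_i=\xi_i^++\xi_i^-\in U^*$ on the rows and $\zeta_j=\zeta_j^++\zeta_j^-\in V^*$ on the columns. Thus $\xi_i^-=0$ for a special row, $\zeta_j^+=0$ for a special column, and all other components are linearly independent. Let $N=N_{D_I}\subseteq Y^*$. Identify $N^*$ with $\C^n$, the coordinates being indexed by the boxes of $D_I$. The coordinate of $\beta_N(u,v)$ at $(i,j)$ is
\[
\xi_i^+(u)\zeta_j^+(v)+\xi_i^-(u)\zeta_j^-(v).
\]
By Lemma~\ref{lem:diagram} and Proposition~\ref{prop:reduce}, $c_{I,J}>0$ if and only if some assignment for $D_J$ yields independent vectors under $\beta_N$.

We apply Theorem~\ref{thm:forest} to the tree $D_J$. Its root $x$ is the special line, with $E_x=U_+$ if $x$ is a row and $E_x=V_-$ if $x$ is a column. It remains to compute $\rk(T)$ for a nonempty set $T$ of lines of $D_J$.

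For $u\in U$ and a column $j$ of $D_I$, let $p_j^\pm(u)\in\C^n$ have the entry $\xi_i^\pm(u)$ at each box $(i,j)$ of that column, and $0$ elsewhere. By the independence of the $\zeta_j^\pm$, the space $\beta_N(u,V)$ is spanned by the $p_j^-(u)$ for all $j$ and the $p_j^+(u)$ for all ordinary $j$. Symmetrically, for a row $i$ of $D_I$, let $q_i^\pm(v)$ have the entry $\zeta_j^\pm(v)$ at each box $(i,j)$ of that row, and $0$ elsewhere. Then $\beta_N(U,v)$ is spanned by the $q_i^+(v)$ for all $i$ and the $q_i^-(v)$ for all ordinary $i$.

\emph{Case 1: $T$ consists of $k$ ordinary rows and $\delta$ special rows.} The space $\Sigma_T(z)$ is a direct sum over the columns of $D_I$, so we find the generic dimension of each summand.

On an ordinary column of length $c$ we have $k+\delta\ge1$ vectors $p_j^+$ with arbitrary entries. We also have $k$ vectors $p_j^-$, whose entries are arbitrary except that they vanish at the box in the special row of $D_I$, if there is such a box. Generically these vectors span a space of dimension $\min(c,2k+\delta)$.

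If $D_I$ has a special column, then it has no special row. On that column we have only the $k$ vectors $p_j^-$, with arbitrary entries. They contribute $\min(c_0(I),k)$.

Hence $\rk(T)$ is the right side of \eqref{eq:B1}. The largest value of $\cov(T)$ for given $k$ and $\delta$ is the left side. The instances of \eqref{eq:B1} that correspond to no set $T$ follow from the others, because the right side increases weakly with $k$ and $\delta$.

\emph{Case 2: $T$ consists of columns.} Interchanging $U$ with $V$ and $+$ with $-$ in Case 1 gives \eqref{eq:B2}.

\emph{Case 3: $T$ contains both a row and a column.} Let $u$ and $v$ be their vectors. The components $u_+$ and $v_-$ are unrestricted, so we may assume that all $\xi_i^+(u)$ and all $\zeta_j^-(v)$ are nonzero. Then, for each of the $n$ ordinary lines of $D_I$, the space $\Sigma_T(z)$ contains a vector whose support is exactly that line, namely $p_j^+(u)$ or $q_i^-(v)$.

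Root the tree $D_I$ at its special line, and match each ordinary line with the edge leading from it toward the root. Order the lines by their distance from the root. The matrix of the $n$ vectors above is then triangular with nonzero diagonal. So $\rk(T)=n\ge\cov(T)$, and this case imposes no condition.

Thus \eqref{eq:hall} is equivalent to \eqref{eq:B1} and \eqref{eq:B2} together.
\end{proof}

\begin{example}
Let $n=3$ and $I=\{s_0\}$. Then $D_I$ is a single ordinary row of length $3$ whose first column is special. The inequalities reduce to $r_0(J)\le2$, $c_0(J)\le1$, and $c_1(J)\le2$. They hold exactly for $J=\{s_0\},\{s_1\},\{s_2\},\{s_0,s_2\}$. These are indeed the descent sets of the inverses of the seven signed permutations with descent set $\{s_0\}$.
\end{example}

We end by pointing out two questions that our method leaves open.

\begin{remark}
\begin{enumerate}
\item[(i)] Theorem~\ref{thm:main} requires a symmetric characteristic. It applies to the projective covers found in \cite{CKNO} and to the modules $X_\lambda$ for partitions $\lambda$. It does not apply to the modules $\mathcal V_\alpha$, $X_\alpha$, and $\mathbf S^\sigma_{\alpha,E}$ of that paper in general. We do not know inequalities describing their composition factors.
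\item[(ii)] In Corollary~\ref{cor:A} and Theorem~\ref{thm:B}, the conditions on rows and on columns do not interact. Is it true in every finite Coxeter group that $c_{I,J}>0$ as soon as $c_{I,J'}>0$ and $c_{I,J''}>0$ for some $J'\subseteq J\subseteq J''$? We have not settled this in type $D$ or in the exceptional types.
\end{enumerate}
\end{remark}

\end{document}
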